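# From spanning trees in random environment to the Brownian continuum random tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the weighted uniform spanning tree of a graph with $n$ vertices and i.i.d. edge conductances. Suppose that the graph has bounded degree and isoperimetric dimension greater than four. For every conductance law on $(0,\infty)$, we prove that the tree, rescaled by a deterministic factor of order $\sqrt n$, converges to the Brownian continuum random tree in the Gromov–Hausdorff–Prokhorov topology. This covers boxes and tori of dimension at least five and all bounded-degree expanders. Tightness comes from a sequential coming-down-from-infinity property of Wilson's algorithm.

## 1. Introduction

Give each edge of a finite connected graph a positive conductance, and pick a spanning tree with probability proportional to the product of its conductances. For constant conductances this is the uniform spanning tree (UST). On high-dimensional transitive graphs, its scaling limit is the Brownian continuum random tree (CRT) [17, 2].

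We ask whether this limit survives disorder. Makowiec, Salvi and Sun [14] considered i.i.d. conductances with an arbitrary law, on bounded-degree expanders and on boxes of $\mathbb Z^d$ with $d\ge5$. They proved that the diameter of the tree is $n^{1/2+o(1)}$. To our knowledge, both its exact order and the scaling limit have remained open. The environment destroys all symmetry, and heavy tails create traps that rule out a useful bound on the mixing time.

Theorem 1.1 answers both questions, with no moment assumption, for every bounded-degree graph of isoperimetric dimension above four.

### 1.1. Setup and main results

#### Spanning trees in random environment

Let $G_n=(V,E)$ be a connected simple graph with $n$ vertices, where $n\to\infty$ along some sequence. Let $\omega=(\omega_e)_{e\in E}$ be i.i.d. with a fixed law on $(0,\infty)$. Given $\omega$, the spanning tree $\mathscr T^n$ has law
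$$\mathbb P(\mathscr T^n=T\mid\omega)\propto\prod_{e\in T}\omega_e .$$
Write $d_n$ for its graph distance and $\mu_n$ for the uniform probability measure on $V$. Let $\mathcal T$ be the CRT coded by twice a standard Brownian excursion, with its mass measure.

#### Assumptions and results

Let $\partial S$ be the set of edges leaving $S\subset V$. We assume that there are constants $\Lambda<\infty$, $\iota>0$ and $D>4$ such that:

- **(H1)** all degrees of $G_n$ are at most $\Lambda$;
- **(H2)** $|\partial S|\ge\iota|S|^{1-1/D}$ whenever $|S|\le n/2$.

Boxes and tori of dimension $d\ge5$ satisfy these with $D=d$. Bounded-degree expanders satisfy them with any $D$.

**Theorem 1.1.** *Assume (H1)–(H2). There are deterministic $\beta_n$, bounded away from $0$ and $\infty$, such that*
$$\Big(\mathscr T^n,\frac{d_n}{\beta_n\sqrt n},\mu_n\Big)\xrightarrow{\ d\ }\mathcal T$$
*in the Gromov–Hausdorff–Prokhorov (GHP) topology. The conditional law given $\omega$ converges in probability to the same limit.*

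Since the diameter is GHP-continuous, we obtain its order and its limit law.

**Corollary 1.2.** *Assume (H1)–(H2). Then $\operatorname{diam}(\mathscr T^n)/(\beta_n\sqrt n)$ converges in distribution to $\operatorname{diam}(\mathcal T)$.*

**Remark 1.3.** The condition $D>4$ is sharp: on the four-dimensional torus with constant conductances, distances are of order $\sqrt n(\log n)^{1/6}$ [18]. The $\beta_n$ need not converge in general, since the graphs may alternate between families. We do not prove that they converge for tori.

### 1.2. Related works

#### Spanning trees without disorder

Peres and Revelle [17] proved finite-dimensional convergence to the CRT for high-dimensional transitive graphs, and Schweinsberg [18] treated the four-dimensional torus. Michaeli, Nachmias and Shalev [15] found the order of the diameter in high dimensions. Archer, Nachmias and Shalev [2] proved GHP convergence under the assumptions of [17], and Archer and Shalev [3] proved it for dense graphs. Theorem 1.1 does not require transitivity.

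#### Random conductances

The closest result is [14]. From it we take the idea of conditioning on the tree at the edges with extreme conductance. Our control of the remaining network uses a Peierls argument as in Chen and Peres [6], together with the cutset count of Easo, Severo and Tassion [7].

#### Coming down from infinity

Li, Wang and Zheng [10] prove tightness of Cannings trees through a coming-down-from-infinity (CDFI) property that is uniform in the population size. They count colliding pairs by a second moment argument, obtain a multiplicative contraction, and iterate it. Our tightness proof adapts this strategy.

### 1.3. Proof outline

After the conditioning, we have a UST on a contracted network $\Gamma$ with bounded edge conductances. We prove tightness and finite-dimensional convergence for each such network.

A spanning tree has no generations, so we cannot count lineages by generation as in [10]. Wilson's algorithm does, however, reveal the lineages of a sample one at a time. Let $u_k$ be the mean time that a fresh walk needs to merge with the first $k$ lineages. Counting colliding pairs gives
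$$\mathbb E[u_{k+1}\mid\text{first }k\text{ lineages}]\le u_k-c\,\frac{u_k^3}{n+u_k^2}$$
until $u_k$ is far below $\sqrt n$. Thus $u_k/\sqrt n$ comes down polynomially in $k$, uniformly in $n$. The depths added by successive dyadic batches of lineages are then summable, which gives tightness.

For finite-dimensional convergence, we cut the walks into blocks and couple them with walks on a complete graph, following [17, 18]. The resulting scale depends on the environment and on the conditioning. A martingale argument shows that it is asymptotically deterministic.

### 1.4. Organization of the paper

Section 2 collects preliminaries and Section 3 studies $\Gamma$. Section 4 proves the CDFI property and tightness. Section 5 completes the proof of Theorem 1.1.

Constants, including those in $\lesssim$ and $\asymp$, may depend on $\Lambda,\iota,D$ and the conductance law. The notation $\widetilde O$ hides a power of $\log n$, and $n$ is always large.

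## 2. Preliminaries

### 2.1. Spanning trees

We write $\mathrm{LE}$ for chronological loop erasure. The following facts hold for weighted USTs of finite networks; see [12] for the first two.

- **(P1)** Given the subtree spanned by some vertices, the path joining another vertex to it is the loop erasure of a random walk stopped on that subtree (Wilson's algorithm). Conditioning on the presence or absence of edges amounts to contracting or deleting them.
- **(P2)** The probability of containing a given forest is a product of conductances and effective resistances. It therefore does not increase when vertices and edges are added to the network.
- **(P3)** If $e$ is neither a loop nor a bridge, the trees conditioned to contain and to avoid $e$ can be coupled to differ in exactly two edges [8, 16]. Neither conditional law depends on $\omega_e$.
- **(P4)** In the UST of the complete graph $K_m$, the distances between $k$ uniform vertices, divided by $\sqrt m$, converge in law to those between $k$ samples from $\mathcal T$ [1].

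### 2.2. Counting cutsets

Call $S\subset V$ a *side* if $1\le|S|\le n/2$ and both $S$ and $V\setminus S$ are connected.

**Lemma 2.1.** *There is $\kappa<\infty$ such that each vertex lies in at most $2\kappa^s$ sides with $|\partial S|=s$.*

*Proof.* We use the following theorem from [7]. Suppose that an infinite, connected, locally finite graph has uniformly bounded resistances to infinity. Then, for some $\kappa$, each vertex is separated from infinity by at most $\kappa^s$ minimal edge cutsets of size $s$.

By [4], (H1)–(H2) imply that all effective resistances in all $G_n$ are uniformly bounded. For each pair $(n,o)$ with $o\in V(G_n)$, take a copy of $G_n$ and join $o$ to its own vertex of an infinite $3$-regular tree. The theorem applies to the resulting graph.

If $S\ni x$ is a side and $o\notin S$, then $\partial S$ is a minimal cutset from $x$ to infinity in the copy $(n,o)$. Each side is counted for at least $n/2$ of the $n$ choices of $o$. ∎

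### 2.3. A convergence criterion

Let $x_1,x_2,\dots$ be i.i.d. uniform vertices, independent of the tree. Let $\mathscr T^n_k$ be the subtree spanned by the first $k$, and set
$$\Delta(n,k)=\max_{v\in V}d_n(v,\mathscr T^n_k).$$
The next lemma is a version of Aldous's criterion [1]. It holds for any law of $\mathscr T^n$.

**Lemma 2.2.** *Suppose that, for each $k$, the matrix $(d_n(x_i,x_j)/a_n)_{i,j\le k}$ converges in law to that of $\mathcal T$. Suppose also that, for each $\delta>0$,*
$$\lim_{k\to\infty}\limsup_{n\to\infty}\mathbb P(\Delta(n,k)>\delta a_n)=0.$$
*Then $(\mathscr T^n,d_n/a_n,\mu_n)\to\mathcal T$ in the GHP topology.*

*Proof.* Write $d=d_n/a_n$. If $v$ lies between $x_i$ and $x_j$ at distance $s$ from $x_i$, then
$$d(v,x_l)=\max\{d(x_i,x_l)-s,\ d(x_j,x_l)-d(x_i,x_j)+s\}.$$
So the largest distance from $\mathscr T^n_k$ to $\{x_1,\dots,x_{k'}\}$ is bounded by a continuous function of the distance matrix. For $\mathcal T$, this function tends to $0$ as $k'\to\infty$, because the samples are dense.

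Hence, for some $k'$ and all large $n$, the first $k'$ samples form a $\delta$-net with probability at least $1-\delta$. On this event, split the tree into $k'$ cells of diameter at most $2\delta$. A much larger sample gives these cells nearly their $\mu_n$-masses, uniformly in $n$. That sample, with its empirical measure, is therefore within GHP distance $3\delta$ of the tree with probability at least $1-2\delta$.

For fixed sample size these finite spaces converge in law, and the corresponding spaces for $\mathcal T$ converge to $\mathcal T$. Apply [5, Theorem 3.2]. ∎

## 3. The contracted network

### 3.1. Regular environments

Call an edge *good* if $\omega_e\in[1/K,K]$ and *bad* otherwise. We fix $K$ so large that the probability $\varepsilon$ of being bad is small in terms of $\kappa$ and $\Lambda$.

A side $S$ is *weak* if at least half of $\partial S$ is bad. Let $H$ be the set of vertices that touch no bad edge and lie in no weak side. The environment is *regular* if:

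- **(R1)** $|H|\ge3n/4$;
- **(R2)** every weak side has $|\partial S|\le2\log n$;
- **(R3)** in every subtree of $G_n$ with at least $2\log n$ edges, more than half of the edges are good.

**Lemma 3.1.** *The environment is regular with probability tending to one.*

*Proof.* Among $s$ given edges, at least half are bad with probability at most $(2\sqrt\varepsilon)^s$. By Lemma 2.1, a given vertex lies in a weak side with $|\partial S|\ge s$ with probability at most $e^{-s}/100$. This gives (R2). At most $\Lambda^{2s}$ subtrees with $s$ edges contain a given vertex, which gives (R3).

For (R1), fix $A$. Count the vertices that touch a bad edge or lie in a weak side with $|\partial S|\le A$. The mean is at most $n/8$. Such sides have bounded size by (H2), so the variance is $O_A(n)$. The remaining vertices outside $H$ have expected number at most $e^{-A}n$. Let $n\to\infty$ and then $A\to\infty$. ∎

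Define $\zeta_e=\omega_e$ for good edges. For bad edges, put $\zeta_e=\infty$ if $e\in\mathscr T^n$ and $\zeta_e=0$ otherwise. Let $\Gamma$ be obtained by contracting the edges with $\zeta_e=\infty$, deleting those with $\zeta_e=0$, and discarding loops. By (P1), given $(\omega,\zeta)$, the good edges of $\mathscr T^n$ form the weighted UST of the connected network $\Gamma$.

Call $\zeta$ *admissible* if it arises from a regular environment and some spanning tree. **Until Section 5.3, we fix an arbitrary admissible $\zeta=\zeta_n$ and work conditionally on it.** All bounds are uniform in $\zeta$.

A vertex $v$ of $\Gamma$ is a subtree of $G_n$ with $|v|$ vertices. For sets of vertices of $\Gamma$, $|S|$ also counts the original vertices. By (R3), every simple path $\gamma$ of $\Gamma$ with $j$ edges satisfies
$$\sum_{v\in\gamma}|v|\le2j+2\log n+1. \tag{3.1}$$
This also bounds the *lifted length* of $\gamma$, that is, the length of the corresponding path in $G_n$.

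Let $\omega(v)$ be the total conductance at $v$, extended additively to sets, and put $\pi(v)=\omega(v)/\omega(\Gamma)$. By (R1) and (3.1),
$$\omega(\Gamma)\asymp n,\qquad \frac1n\lesssim\pi(v)\lesssim\frac{|v|}n\lesssim\frac{\log n}n. \tag{3.2}$$
Moreover, vertices of $H$ have $|v|=1$, and $\pi(S)\gtrsim1$ whenever $|S|>n/2$.

**Lemma 3.2.** *Let $S$ be connected in $\Gamma$, with $|S|\le n/2$. The total conductance of the edges of $\Gamma$ leaving $S$ satisfies*
$$\omega(\partial S)\gtrsim|S|^{1-1/D}/\log n.$$
*The logarithm can be omitted if $S$ meets $H$.*

*Proof.* Let $U_1,U_2,\dots$ be the components of $G_n\setminus S$. Their boundaries partition the boundary of $S$ in $G_n$.

Suppose that some $|U_i|\ge n/2$. Then $S'=V\setminus U_i$ is a side containing $S$. If $S'$ is not weak, its boundary contains at least $\frac\iota2|S|^{1-1/D}$ good edges, all leaving $S$. If it is weak, then $S$ misses $H$, and $\iota|S|^{1-1/D}\le2\log n$ by (R2). In that case it suffices that $\omega(\partial S)\ge1/K$, which holds because $\Gamma$ is connected.

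Otherwise every $U_i$ is a side. Those meeting $H$ are not weak, and together they contain at least $n/4$ vertices. By (H2) and concavity, $\omega(\partial S)\gtrsim n^{1-1/D}$. ∎

### 3.2. Random walk estimates

Walks on $\Gamma$ are lazy, with kernel $P$. Laziness does not affect loop erasure. Set $\alpha=\frac15(\frac12-\frac2D)$ and
$$w=\lceil n^{1/2-4\alpha}\rceil,\qquad r=\lceil n^{1/2-3\alpha}\rceil,\qquad b=\lceil n^{1/2-\alpha}\rceil .$$

Summing Lemma 3.2 over components shows that the Cheeger constant is $\gtrsim n^{-1/D}/\log n$. By Cheeger's inequality, the relaxation time is $\widetilde O(n^{2/D})$. Since $w\ge n^{2/D+\alpha}$,
$$|P^t(x,y)/\pi(y)-1|\le n^{-10}\qquad\text{for all }x,y\text{ and }t\ge w. \tag{3.3}$$

Now kill the walk, either on entering a nonempty set or after a geometric number of steps. Let $G(x,z)$ be its expected number of visits to $z$. The kernel $g(x,z)=G(x,z)/\pi(z)$ is symmetric. Put $f(x)=\sum_zG(x,z)$.

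**Lemma 3.3.** *For every $x$,*
$$\sum_z\pi(z)g(x,z)^2\lesssim n\log^4n+f(x)^2.$$
*The logarithm can be omitted if $x\in H$.*

*Proof.* We use the level-set method of [4, 11]. The function $u=g(x,\cdot)$ satisfies $(I-P)u\le\mathbf 1_x/\pi(x)$.

Let $S=\{u\ge t\}$ be nonempty and proper. Multiply the inequality by $\pi$ and sum over a component of $S$. The left side is the outward flux, which is strictly positive. Hence $S$ is connected and contains $x$, and
$$\sum_{e\in\partial S}\omega_e|\nabla_eu|\le2\omega(\Gamma).$$

If $|S|\le n/2$, Lemma 3.2 gives $\omega(\partial S)\ge\theta\,\omega(S)^{1-1/D}$. Here $\theta\le1$, with $\theta\gtrsim1$ for $x\in H$ and $\theta\gtrsim1/\log n$ in general. By Markov's inequality, lowering $t$ by $4\omega(\Gamma)/\omega(\partial S)$ increases $\omega(S)$ by at least $\omega(\partial S)/2$.

Repeat this step while $|S|\le n/2$. At most $1+2v^{1/D}/\theta$ steps begin with $\omega(S)\in[v,2v)$. Together they lower the level by $\lesssim n\theta^{-2}v^{-1+2/D}$.

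Let $u_*$ be the largest level with $|\{u\ge u_*\}|>n/2$, and put $v(z)=\omega(\{u\ge u(z)\})$. Starting at level $u(z)$ and summing over dyadic ranges gives
$$u(z)\le u_*+Cn\theta^{-2}v(z)^{-1+2/D}.$$
Also $u_*\lesssim\sum_z\pi(z)u(z)=f(x)$. The vertices with $v(z)\in[v,2v)$ have total conductance at most $2v$. Therefore
$$\sum_z\pi(z)u(z)^2\lesssim f(x)^2+n\theta^{-4}\sum_{j\ge0}(2^j/K)^{-1+4/D}.$$
The series converges because $D>4$. ∎

Call $t$ a *cut time* of a walk $X$ if $X[t-w,t]\cap X[t+1,t+w]=\emptyset$.

**Lemma 3.4.** *For any initial law, a given interval of $r$ consecutive times contains no cut time with probability at most $n^{-10}$.*

*Proof.* We use a last-intersection decomposition [9]. Start independent walks $X,Y$ at $z$ and kill each with probability $n^{-1/2}$ per step. Let $e(z)$ be the probability that $X$ avoids the range of $Y$ at all positive times.

For two such walks from $x$, consider the last time that $X$ is in the range of $Y$. This gives $1\le\sum_zG(x,z)^2e(z)$. Averaging over $x\sim\pi$ and using (3.2) and Lemma 3.3, we obtain
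$$\sum_z\pi(z)e(z)\gtrsim\log^{-5}n.$$

Killing within $w$ steps has probability $O(n^{-4\alpha})$. By reversibility, a given time of a stationary walk is therefore a cut time with probability $\gtrsim\log^{-5}n$. Now test times spaced $3w$ apart. By (3.3), each of these $\gtrsim n^\alpha$ tests succeeds with conditional probability $\gtrsim\log^{-5}n$. ∎

## 4. Coming down from infinity and tightness

### 4.1. Coalescence probability

The following argument is due to Lyons, Peres and Schramm [13]. We need a localized form.

**Lemma 4.1.** *Let $X,Y$ be independent walks and $U$ a set of vertices. Stop both walks either (i) on hitting a nonempty set $W$ disjoint from $U$, or (ii) at time $b$.*

*Let $I=\sum_{s,t}I_{s,t}$, summed over the times up to stopping, where $I_{s,t}\ge0$ depends only on $X[0,s]$ and $Y[0,t]$. Suppose that $I_{s,t}$ vanishes unless $X_s=Y_t$, $X[0,s]\subset U$ and, in case (ii), $t\le s$. Then*
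$$\mathbb P\big(Y\text{ visits }\mathrm{LE}(X)\cap U\big)\ge\frac{(\mathbb EI)^2}{4\,\mathbb E[I^2]}.$$

*Proof.* Condition on $X[0,s]$ and $Y[0,t]$ with $I_{s,t}>0$, and let $\eta=\mathrm{LE}(X[0,s])$. Let $i$ be the least index such that $X$ visits $\eta_i$ at a time $\ge s$. Let $j$ be the least index such that $Y$ visits $\eta_j$ at a time $\ge t$.

In case (i), the two continuations are i.i.d. In case (ii), they are i.i.d. after shortening that of $Y$. So $j\le i$ has conditional probability at least $1/2$.

The segment $\eta[0,i]$ is never erased. Hence, when $j\le i$, the walk $Y$ visits $\eta_j\in\mathrm{LE}(X)\cap U$. Let $I'\le I$ retain only the terms with $j\le i$. Then $\mathbb EI'\ge\mathbb EI/2$, and Cauchy–Schwarz bounds $\mathbb P(I'>0)$ as claimed. ∎

### 4.2. Coming-down-from-infinity property

Let $W_k$ be the image of $\mathscr T^n_k$ in $\Gamma$, and let $\mathcal F_k$ be generated by $W_k$ and $x_1,\dots,x_k$. Write $f_k(y)$ for the mean hitting time of $W_k$ from $y$, and set
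$$u_k=\sum_y\pi(y)f_k(y).$$
This sequence is nonincreasing. By (3.3),
$$\max f_k\le w+(1+n^{-10})u_k. \tag{4.1}$$

**Theorem 4.2 (CDFI property).** *On $\{u_k\ge r\}$,*
$$\mathbb E[u_{k+1}\mid\mathcal F_k]\le u_k-c\,\frac{u_k^3}{n+u_k^2}. \tag{4.2}$$
*Consequently, for $\lambda\ge1$ and $4\le k\le n^{3\alpha}$,*
$$\mathbb P\big(u_k>k^{-1/3}\sqrt n,\ u_2\le\lambda\sqrt n\big)\le\lambda k^{1/3}e^{-c'k^{1/3}/\lambda^2}. \tag{4.3}$$

*Proof.* Write $u=u_k$ and $f=f_k$. The image of $x_{k+1}$ has law $|v|/n\gtrsim\pi(v)$, and $u_k-u_{k+1}\ge0$. We may therefore start the next Wilson walk $X$ from $\pi$, at the cost of a constant factor. Let $Y$ be an independent walk from $\pi$.

By (4.1), $\max f=(1+o(1))u$, so $\pi(f>u/2)=1-o(1)$. Put
$$U=\{f>u/4\},\qquad S=H\cap\{f>u/2\}.$$
Then $\pi(S)\gtrsim1$. The mean exit time $h$ from $U$ satisfies $f-u/4\le h\le f$, so $h\asymp u$ on $S$.

Let $L_X(z)$ count the visits of $X$ to $z$ before it leaves $U$, and define $L_Y$ likewise. Let $g$ be the Green kernel killed outside $U$. Reversibility gives
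$$\mathbb EL_X(z)=\pi(z)h(z),\qquad \mathbb E[L_X(z)L_X(z')]\le\pi(z)\pi(z')g(z,z')\big(h(z)+h(z')\big).$$
For $I=\sum_{z\in S}L_X(z)L_Y(z)/\pi(z)$, these identities and Lemma 3.3 yield
$$\mathbb EI\gtrsim u^2,\qquad\mathbb E[I^2]\lesssim u^2(n+u^2).$$

By Lemma 4.1, $Y$ visits $\mathrm{LE}(X)\cap U$ before $W_k$ with probability $\gtrsim u^2/(n+u^2)$. At the first such visit it has already hit $W_{k+1}$, while its expected remaining time to $W_k$ exceeds $u/4$. This proves (4.2).

Now let $s\ge r$ and work on $\{u_2\le\lambda\sqrt n\}$. By (4.2) and monotonicity, each increase of $j\ge2$ multiplies the expectation of $u_j\mathbf 1\{u_j>s\}$ by at most $1-cs^2/(2\lambda^2n)$. Iterate, take $s=k^{-1/3}\sqrt n$, and apply Markov's inequality. ∎

### 4.3. Tightness

We need one initial estimate, whose proof is deferred to Section 5.2.

**Proposition 4.3.** *The sequence $u_2/\sqrt n$ is tight.*

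**Theorem 4.4.** *For every $\delta>0$,*
$$\lim_{k\to\infty}\limsup_{n\to\infty}\mathbb P(\Delta(n,k)>\delta\sqrt n)=0.$$

*Proof assuming Proposition 4.3.* Let $j_1$ be the largest integer with $2^{j_1}\le n^{3\alpha}$, and put $s_j=2^{-j/3}\sqrt n$. By Proposition 4.3 and (4.3), we have $u_{2^j}\le s_j$ for all $j_0\le j\le j_1$, outside an event whose probability tends to $0$ as $n\to\infty$ and then $j_0\to\infty$.

When $u_{2^j}\le s_j$, (4.1) gives $\max f_{2^j}\le2s_j$. A walk from any vertex then avoids $W_{2^j}$ for $4is_j$ steps with probability at most $2^{-i}$.

Apply (P1) separately to each of the next $2^j$ sample points, with $i=2j$. Except with probability $2^{-j}$, all of $W_{2^{j+1}}$ is within $8js_j$ tree edges of $W_{2^j}$. At level $j_1$, take instead a union bound over all vertices. With probability $1-o(1)$, each is within $O(s_{j_1}\log n)=o(\sqrt n)$ tree edges of $W_{2^{j_1}}$.

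Adding these bounds and using (3.1), we get
$$\Delta(n,2^{j_0})\le16\sqrt n\sum_{j\ge j_0}j2^{-j/3}+o(\sqrt n)$$
outside an event of the same vanishing probability. ∎

## 5. Proof of Theorem 1.1

### 5.1. Length and capacity of a block

A *block* is a stationary walk $B[0,b]$, recorded with its edges. By (3.2),
$$\mathbb P(B\text{ meets a given set of }j\text{ vertices})=\widetilde O(jb/n). \tag{5.1}$$

Each edge of a loop erasure was appended at a definite step, which we call *retained*. For $r\le t\le b-r$, call step $t$ *locally retained* if it is retained in $\mathrm{LE}(B[t-r,t+r])$. Its *weight* is one plus the distance, inside the contracted tree $B_t$, from its edge to the next edge of this erasure. The weight is one if there is no next edge.

Let $\operatorname{core}(B)$ be the set of vertices $B_t$ at locally retained steps, and let $\operatorname{len}(B)$ be their total weight. With $B'$ an independent block, set
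$$\operatorname{cap}(B)=\mathbb P\big(B'\text{ meets }\operatorname{core}(B)\mid B\big),\qquad \ell=\mathbb E\operatorname{len}(B),\qquad\chi=\mathbb E\operatorname{cap}(B).$$

Two visits to the same vertex form a *long coincidence* if they are at least $w$ steps apart or belong to different walks. Call a block *tame* if it has no long coincidence and every $r$ consecutive times contain a cut time. (Extend the walk on both sides to define cut times.) By (3.3) and Lemma 3.4, a block fails to be tame with probability $\widetilde O(b^2/n)$.

In a tame block no loop straddles a cut time, so loop erasure splits at the cut times. Retained and locally retained steps therefore agree on $[r,b-r]$. In particular, the core is a subpath of $\mathrm{LE}(B)$, with lifted length $\operatorname{len}(B)+O(\log n)$.

**Proposition 5.1.** *We have $\ell\asymp b$ and $\chi\asymp b^2/n$. Moreover,*
$$\mathbb E|\operatorname{len}(B)-\ell|=o(b),\qquad\mathbb E|\operatorname{cap}(B)-\chi|=o(\chi).$$

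*Proof.* We always have $\operatorname{len}=\widetilde O(b)$ and $\operatorname{cap}=\widetilde O(b^2/n)$. Blocks that are not tame therefore contribute $o(b)$ to $\ell$ and $o(b^2/n)$ to $\chi$. For tame blocks, (3.1) and (3.2) give $\operatorname{len}\lesssim b$ and $\pi(\operatorname{core})\lesssim(\operatorname{len}+\log n)/n$. Hence
$$\ell\lesssim b,\qquad\chi\lesssim(\ell+o(b))\,b/n .$$
Both orders of magnitude will follow once we show that $\chi\gtrsim b^2/n$.

Let $I=\sum_{t\le s\le b}\mathbf 1\{B_s=B'_t\in H\}$, so that $\mathbb EI\asymp b^2/n$. Let $g$ be the Green kernel with killing probability $1/b$. The visit counts of a block satisfy
$$\mathbb E[L(z)L(z')]\lesssim b\,\pi(z)\pi(z')g(z,z').$$
By Lemma 3.3,
$$\mathbb E[I^2]\lesssim b^2\sum_{z,z'\in H}\pi(z)^2\pi(z')^2g(z,z')^2\lesssim b^2/n.$$
Lemma 4.1(ii), with $U=\Gamma$, shows that $B'$ meets $\mathrm{LE}(B)$ with probability $\gtrsim b^2/n$. For tame $B$, only $O(r)$ vertices of $\mathrm{LE}(B)$ lie outside the core. By (5.1), $\chi\gtrsim b^2/n$.

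For concentration, reveal $B$ in $O(b/w)$ pieces of $w$ steps. By (3.3), two blocks that agree before a given piece can be coupled to agree again $w$ steps after it, except with probability $2n^{-10}$. Their locally retained steps and weights then differ at only $O(r)$ times.

The Doob martingale increments are thus $\widetilde O(r)$ for $\operatorname{len}$ and $\widetilde O(rb/n)$ for $\operatorname{cap}$. Both relative variances are $\widetilde O(r^2/(bw))=\widetilde O(n^{-\alpha})$. ∎

### 5.2. Finite-dimensional convergence

Put $m=\lfloor1/\chi\rfloor\asymp n^{2\alpha}$, so that $\ell\sqrt m\asymp b\sqrt m\asymp\sqrt n$.

**Proposition 5.2.** *For each $k$, the matrix $\big(d_n(x_i,x_j)/(\ell\sqrt m)\big)_{i,j\le k}$ converges in law to that of $\mathcal T$.*

*Proof of Propositions 5.2 and 4.3.* We adapt the coupling of [17, 18]. Let $y_1,\dots,y_k$ be independent uniform vertices of $K_m$.

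**Step 1: adding a root.** Fix $\lambda\ge1$ and put $p=1/(\lambda\sqrt m)$. Join every vertex $v$ of $\Gamma$ to a new root, with conductance proportional to $\omega(v)$. Choose the constant so that the walk jumps to the root within $w+b$ steps with probability $p$.

Give $K_m$ a unit loop at each vertex, and join every vertex to a root with conductance $\theta=mp/(1-p)$. Its walk jumps to the root with probability $p$, and otherwise to a uniform vertex.

Call the sample *connected* if the tree paths between its points avoid the root. By (P2), adding the root cannot increase the probability of any particular spanned subtree of the original network. It therefore changes the law of the spanned subtree, in total variation, by at most the probability that the sample is not connected.

In $K_m$, the loop-erased walk from $y_1$ moves from its $j$-th vertex to the root with probability $(\theta+j)/(\theta+m)$. So it has fewer than $\delta\sqrt m$ vertices with probability at most $\delta(\delta+1/\lambda)+o(1)$. Otherwise, each later walk reaches the root before this path with probability at most $\theta/(\delta\sqrt m)$. Hence the probability that the sample is not connected tends to $0$ as $m\to\infty$ and then $\lambda\to\infty$.

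**Step 2: periods.** Sample unstopped walks on $\Gamma$ from $x_1,\dots,x_k$, with independent killing times. Cut each walk into *periods* of $w+b$ steps, and keep the first $\lceil A\sqrt m\rceil$ periods. All killing times fall in this range except with probability at most $ke^{-A/\lambda}$. Constants in Steps 2–5 may depend on $k$, $A$ and $\lambda$.

Number the $J=k\lceil A\sqrt m\rceil$ periods walk by walk, and let $B_j$ be the last $b$ steps of period $j$. By (3.3), the $B_j$ are i.i.d. blocks, up to an $o(1)$ error in total variation. The *margins* of a period are its first $w+r$ and its last $r$ times.

With probability $1-o(1)$, the following hold:

- **(a)** No long coincidence involves a margin time, or two times in the same or consecutive periods of one walk.
- **(b)** No block meets two other blocks, and the blocks of the killing periods meet no other block.
- **(c)** Every $r$ consecutive times contain a cut time.

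Indeed, a given pair of times forms a long coincidence with probability $\widetilde O(1/n)$. There are $O(\sqrt n)$ times in all, so (a) fails with probability $\widetilde O(r/b+b/\sqrt n)$. Conditioning on one block and using (5.1), we see that (b) fails with probability $\widetilde O(J^3/m^2+J/m)$. Property (c) follows from Lemma 3.4.

**Step 3: coupling the collisions.** Let $Y_1,\dots,Y_J$ be i.i.d. uniform in $K_m$. Split them into $k$ walks in the same way, with the same killing indices. For $j<j'$, consider the two arrays
$$\mathbf 1\{B_{j'}\text{ meets }\operatorname{core}(B_j)\}\qquad\text{and}\qquad\mathbf 1\{Y_{j'}=Y_j\}.$$

Given the earlier blocks, the total variation distance between row $j'$ of the first array and independent Bernoulli$(1/m)$ variables is at most a constant times
$$\sum_{j<j'}\Big|\operatorname{cap}(B_j)-\frac1m\Big|+\sum_{i<j<j'}\mathbb P(B_{j'}\text{ meets }B_i\text{ and }B_j\mid B_i,B_j)+\frac{J^2}{m^2}.$$
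Take expectations and sum over $j'$. By Proposition 5.1 and (5.1), the result is $o(J^2/m)+\widetilde O(J^3/m^2)=o(1)$.

The same computation applies to the second array. We can therefore couple the two arrays to be equal with probability $1-o(1)$.

**Step 4: running Wilson's algorithm.** Work on the event that the arrays agree and (a)–(c) hold. Run both algorithms from the root, matching one period with one vertex. Let $F$ and $\bar F$ be the current forests in $\Gamma$ and $K_m$, including the current loop-erased paths.

Label each vertex of $\bar F$ by the index that created it. Call it *special* if a later index has landed on it or its walk was killed there. We claim that $F$ is obtained from $\bar F$ by replacing each vertex $j$ with a connected piece $F_j$, where:

- if $j$ is not special, $F_j$ is a path consisting of the core of $B_j$ and margin steps of period $j$;
- if $j$ is special, $F_j$ uses only steps of period $j$ and of the period that landed on it, if any.

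Suppose that this holds before period $j'$. A coincidence that is not long erases only steps less than $w$ old. Among earlier periods, it can affect only the last margin of the preceding one.

By (a) and (b), the long coincidences of period $j'$ with earlier periods involve at most one block $B_j$, and none of its margin times. This $j$ is not special and has not landed on another vertex. Hence period $j'$ has a long coincidence with $F$ exactly when $j\in\bar F$ and $B_{j'}$ meets $\operatorname{core}(B_j)$. This happens exactly when $Y_{j'}$ lands on $\bar F$.

There are four cases.

1. If there is no landing and no killing, $Y_{j'}$ appends a vertex. Splitting the erasure at cut times shows that period $j'$ appends its core and some margin steps.
2. If the landing is on the current path, both algorithms erase everything beyond $j$. The rest of the period changes only $F_j$.
3. If the landing is on an earlier branch, both walks stop. We add the surviving steps of period $j'$ to $F_j$.
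4. A killing period has no long coincidence, and both walks end at the root.

The claim follows by induction.

**Step 5: distances and capacity.** The sample is connected in one network exactly when it is connected in the other. The number of special vertices is at most $k$ plus the number of ones in the array, so it is bounded in probability.

Each special piece has lifted length $\widetilde O(b)$, and margins contribute $\widetilde O(r)$ per piece. By Proposition 5.1,
$$\sum_{j\le J}|\operatorname{len}(B_j)-\ell|=o_{\mathbb P}(b\sqrt m).$$
Thus, for a connected sample, the lifted distance between $x_i$ and $x_{i'}$ equals
$$\ell\,\bar d(y_i,y_{i'})+o_{\mathbb P}(b\sqrt m),$$
where $\bar d$ is the distance in $\bar F$. Let $n\to\infty$, then $A\to\infty$, then $\lambda\to\infty$. Step 1 and (P4) give Proposition 5.2.

Finally, take $k=2$. The path from $x_1$ to $x_2$ contains the cores of $\bar d(y_1,y_2)-O_{\mathbb P}(1)$ blocks. By inclusion–exclusion and the estimates of Step 3, an independent block meets this path with conditional probability at least
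$$\bar d(y_1,y_2)/m-o_{\mathbb P}(m^{-1/2}).$$

Remove the root as before. With probability arbitrarily close to one, $W_2$ is then met by an independent block with probability at least $\delta/\sqrt m$, for a suitably small $\delta>0$. By (3.3), a walk from any vertex hits $W_2$ during each period with conditional probability at least $\delta/(2\sqrt m)$. So
$$u_2\le2(w+b)\sqrt m/\delta\lesssim\sqrt n/\delta,$$
which proves Proposition 4.3. ∎

### 5.3. Concentration of the scaling factor

We now let $\zeta$ be random again.

**Proposition 5.3.** *There are deterministic $\ell_n\asymp b$ and $\chi_n\asymp b^2/n$ such that $\ell(\zeta)/\ell_n\to1$ and $\chi(\zeta)/\chi_n\to1$ in probability.*

*Proof.* Let two admissible configurations differ on $j$ edges. In each network, call a vertex *affected* if it contains an endpoint of one of these edges. There are at most $2j$ such vertices.

The unaffected vertices, their internal trees and their incident conductances are the same in both networks. The total conductances differ by $\widetilde O(j)$. A block avoiding the affected vertices therefore has the same probability in both networks, up to a factor $1+\widetilde O(j/n)$.

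A block meets an affected vertex with probability $\widetilde O(jb/n)$. Given any block, its length is $\widetilde O(b)$, and an independent block meets it with probability $\widetilde O(b^2/n)$. It follows that $\ell/b$ and $\chi n/b^2$ are Lipschitz in Hamming distance, with constant
$$L=\widetilde O(b/n).$$

Extend either function to an $L$-Lipschitz function $\Phi$ of all configurations. As in [16], we bound its variance by a martingale. Reveal the conductances one at a time, and then reveal, one edge at a time, whether that edge belongs to $\mathscr T^n$.

By (P3), changing one conductance changes $\mathbb E[\Phi\mid\omega]$ by at most $3L$. By (P1) and (P3), each increment in the second phase is at most $2L$. Hence
$$\operatorname{Var}\Phi\lesssim nL^2=\widetilde O(n^{-2\alpha}).$$
Lemma 3.1 and Proposition 5.1 complete the proof. ∎

*Proof of Theorem 1.1.* Take any sequence of admissible configurations. Theorem 4.4, Proposition 5.2 and Lemma 2.2 show that, conditionally on $\zeta$,
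$$\Big(\mathscr T^n,\frac{d_n}{\ell\sqrt m},\mu_n\Big)\xrightarrow{\ d\ }\mathcal T .$$
Since the sequence is arbitrary, this convergence is uniform over admissible configurations.

Set $\beta_n=\ell_n/\sqrt{n\chi_n}\asymp1$. By Proposition 5.3, $\ell\sqrt m/(\beta_n\sqrt n)\to1$ in probability. With Lemma 3.1, this shows that the conditional law of $(\mathscr T^n,d_n/(\beta_n\sqrt n),\mu_n)$ given $(\omega,\zeta)$ converges in probability to the law of $\mathcal T$. Averaging over $\zeta$, and then over $\omega$, gives both assertions. ∎
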